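\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Sharp stability of logarithmic blow-up]{Sharp non-radial stability of logarithmic blow-up for a quadratic-derivative nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

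\begin{abstract}
We consider the equation
\[
v_{tt}-\Delta v=|\nabla_xv|^2
\]
in any dimension $n$. Del Pino, Gough and Musso constructed radial solutions which blow up like $-\alpha\log(T-t)$ on a sphere of radius $r_0\gg T$, and proved their stability under radial perturbations of high regularity. We remove the symmetry and the smallness of $T/r_0$, and we find the exact regularity needed. A smooth solution with a singularity of this type, on a sphere or elsewhere, is stable in $H^\sigma\times H^{\sigma-1}$ if and only if
\[
\sigma>\tfrac n2+1+\sqrt{1+\alpha}.
\]
For radial perturbations away from the origin the threshold is $\frac32+\sqrt{1+\alpha}$. Above the threshold the perturbed solution blows up on a $C^1$ spacelike hypersurface, which is smooth if the data are smooth. At or below it, arbitrarily small perturbations make $\alpha$ arbitrarily large, or destroy the Type-I rate. We also construct solutions which blow up on a sphere for every $T<r_0$, and on any closed hypersurface for small $T$.
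\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the formation of singularities for
\begin{equation}\label{eq:nlw}
v_{tt}-\Delta v=|\nabla_xv|^2,\qquad (t,x)\in[0,\infty)\times\R^n,\quad n\ge1 .
\end{equation}
The equation arises in effective field theories in cosmology \cite{EHZ}, and it is one of the simplest semilinear models that violate the null condition. Its spatially homogeneous solutions do not blow up. The basic singular solutions are instead the plane waves
\begin{equation}\label{eq:plane}
v_{a,T,x_0}(t,x)=-\alpha\log\bigl(T-t+a\cdot(x-x_0)\bigr),\qquad 0<|a|<1,\quad \alpha=\alpha(a)=|a|^{-2}-1,
\end{equation}
which become infinite on a spacelike hyperplane through $(T,x_0)$. We ask under which perturbations a singularity modelled on \eqref{eq:plane} persists.

For power nonlinearities much is known about the corresponding question. Merle and Zaag proved openness of the set of non-characteristic points and $C^1$ regularity of the blow-up surface, in one dimension \cite{MZ1} and, near the ODE profile, for subconformal powers in higher dimensions \cite{MZ2}. See also Nouaili \cite{N}. Stability of ODE blow-up in a single light cone was obtained with spectral methods by Donninger and Sch\"orkhuber \cite{DS}, and for all powers and dimensions by Ostermann \cite{O}. Kichenassamy \cite{K} used Fuchsian reduction to prescribe and to perturb blow-up surfaces. Recently Kadar and Li \cite{KL} proved existence and stability of spacelike ODE blow-up surfaces for all powers and dimensions, in Sobolev spaces of high order.

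For derivative nonlinearities, Speck \cite{S} found stable logarithmic blow-up in a class of quasilinear equations. Tahara and Yamane \cite{TY} constructed, in the analytic category, local solutions with a logarithmic singularity on a prescribed hypersurface, for a class of equations containing \eqref{eq:nlw}. The stability of \eqref{eq:plane} for $n=1$ is due to Ghoul, Liu and Masmoudi \cite{GLM}, for perturbations in $H^\sigma\times H^{\sigma-1}$ with integer $\sigma\ge\lceil\sqrt{1+\alpha}\,\rceil+4$. One-dimensional models with time derivatives in the nonlinearity were treated by Gough \cite{G} and by Liu and Raees \cite{LR}.

The closest earlier work is that of del Pino, Gough and Musso \cite{dPGM}. For $n\ge2$ they constructed radial solutions of \eqref{eq:nlw} which blow up at time $T$ on $\{|x|=r_0\}$ when $T/r_0$ is small, and in closed form for all $T<r_0$ when $n=3$. They proved that these solutions are stable under \emph{radial} perturbations. Their Sobolev index is an integer $\sigma\ge\lceil c_\alpha\rceil+2$, where $c_\alpha>2+2\sqrt{1+\alpha}$ is explicit, and the convergence rate is $(T-t)^\omega$ for any $\omega<1$. As far as we know, non-radial stability has been open in every dimension $n\ge2$, and the optimal regularity has been open even for $n=1$. We settle both questions, for all singularities modelled on \eqref{eq:plane}.

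\subsection{Main results}
Write $\cH^\sigma=H^\sigma\times H^{\sigma-1}$, with $\sigma$ real. Data $\bb v_0=(v,v_t)|_{t=0}\in\cH^\sigma(\R^n)$ with $\sigma>\frac n2+1$ determine a solution on a maximal domain
\[
D=\{(t,x):0\le t<\psi(x)\},
\]
where $\psi$ is either identically $+\infty$ or $1$-Lipschitz \cite{A}. The graph of $\psi$ is the blow-up surface. Let $\Gamma(T,x_0)=\{0\le t<T,\ |x-x_0|\le T-t\}$.

\begin{definition}\label{def:reg}
A point $x_0$ is \emph{regular} if $T=\psi(x_0)$ is finite, $\Gamma(T,x_0)\subset D$, and there are $a\in\R^n$ with $0<|a|<1$ and $\kappa\in\R$ such that $\zeta=v-v_{a,T,x_0}-\kappa$ satisfies
\[
\sup_{|x-x_0|\le T-t}\bigl(|\zeta|+(T-t)|\nabla_{t,x}\zeta|\bigr)\longrightarrow0\qquad(t\uparrow T).
\]
The \emph{slope} $a=a(x_0)$, the \emph{exponent} $\alpha(a)$ and the constant $\kappa=\kappa(x_0)$ are then unique. We denote by $\bb q_{x_0}(\tau,y)$ the pair $(\zeta,(T-t)\zeta_t)$ at $t=T-Te^{-\tau}$, $x=x_0+Te^{-\tau}y$, for $\tau\ge0$ and $y$ in the unit ball $B$.
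\end{definition}

For the solutions of \cite[Theorem 1.1]{dPGM}, every point of the sphere is regular. Our first theorem provides more examples.

\begin{theorem}[Existence]\label{thm:exist}\leavevmode
\begin{enumerate}
\item[(i)] Let $n\ge2$ and $\alpha,r_0,T_0>0$, and put $\Psi(x)=T_0+(|x|-r_0)/\sqrt{1+\alpha}$. Then \eqref{eq:nlw} has a radial solution
\[
v=-\alpha\log(\Psi(x)-t)+h(t,x)\quad\text{on }\{x\ne0,\ -\infty<t<\Psi(x)\},
\]
with $h$ real-analytic near $\{x\neq0,\ t\le\Psi(x)\}$. Consequently, whenever $T_0<r_0$, there are radial data in $C_c^\infty$ for which all points of $\{|x|=r_0\}$ are regular, with blow-up time $T_0$ and exponent $\alpha$.
\item[(ii)] Let $n\ge1$, let $\Psi,\varkappa\in C_c^\infty(\R^n)$ with $|\nabla\Psi|<1$, and let $K\subset\{\Psi=0,\ \nabla\Psi\ne0\}$ be compact. For every sufficiently small $T>0$ there are data in $C_c^\infty$ for which all points near $K$ are regular, with $\psi=T+\Psi$, $a=\nabla\Psi$ and $\kappa=\varkappa$ there.
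\end{enumerate}
\end{theorem}

\begin{remark}[Closed hypersurfaces]
In (ii), $K$ may be any smooth closed hypersurface, and the slope may be any smooth normal field on $K$ with $0<|a|<1$. Thus $\alpha$ may vary along $K$. On a sphere both orientations are allowed, whereas \cite{dPGM} treats the outward one. Part (ii) is a $C^\infty$ version of \cite[Section 3]{TY}, and its proof follows the method of \cite{K,KL}.
\end{remark}

Stability is governed by the index
\begin{equation}\label{eq:sc}
\sigma_c(a)=\frac n2+1+\frac1{|a|}=\frac n2+1+\sqrt{1+\alpha}.
\end{equation}
In the next two theorems, a subscript $0$ marks the quantities that belong to the unperturbed data $\bb v_0$.

\begin{theorem}[Stability without symmetry]\label{thm:stab}
Let $n\ge1$, $\sigma>\frac n2+1$ and $\bb v_0\in\cH^\sigma(\R^n)$. Let $K$ be a compact set of regular points, and let $0<\omega<1$ satisfy
\[
\sigma>\sigma_c(a_0(x))+\omega\qquad\text{for all }x\in K .
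\]
There are an open set $U\supset K$ and $\delta,C>0$ such that, for $\|\bb f\|_{\cH^\sigma(\R^n)}\le\delta$, the solution with data $\bb v_0+\bb f$ has the following properties.
\begin{enumerate}
\item[(i)] Every $x\in U$ is regular, and $\|\bb q_x(\tau)\|_{\cH^\sigma(B)}\le Ce^{-\omega\tau}$ for $\tau\ge0$. The parameters $\psi(x),a(x),\kappa(x)$ are continuous in $(x,\bb f)$.
\item[(ii)] $\psi\in C^{1,\omega}_{\rm loc}(U)$ and $\nabla\psi=a$.
\item[(iii)] If $\bb v_0\in\cH^{\sigma+1}$, then on $U$
\[
|\psi-\psi_0|+|a-a_0|+|\kappa-\kappa_0|+\sup_{\tau\ge0}e^{\omega\tau}\|\bb q_x(\tau)-\bb q_{0,x}(\tau)\|_{\cH^\sigma(B)}\le C\|\bb f\|_{\cH^\sigma(\R^n)} .
\]
\item[(iv)] If $\bb v_0+\bb f\in\cH^{\sigma+m}$ for an integer $m\ge1$, then $\psi\in C^{m+1}(U)$, $\kappa\in C^m(U)$, and
$\|\bb q_x(\tau)\|_{\cH^{\sigma+1}(B)}=O((1+\tau)e^{-\tau})$ for each $x\in U$.
\end{enumerate}
\end{theorem}

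The condition $\sigma>\sigma_c$ cannot be relaxed at any regular point of any smooth solution, not even to $\sigma=\sigma_c$.

\begin{theorem}[Instability at and below the threshold]\label{thm:instab}
Let $n\ge1$ and $\bb v_0\in C_c^\infty(\R^n)^2$. Let $x_0$ be a regular point with blow-up time $T$ and slope $a_0$. Let $\sigma\le\sigma_c(a_0)$ and $\delta>0$.
\begin{enumerate}
\item[(i)] For every $M$ there is $\bb f\in C_c^\infty(\R^n)^2$ with $\|\bb f\|_{\cH^\sigma}<\delta$ such that $x_0$ is regular for $\bb v_0+\bb f$, with blow-up time $T$ and exponent $\alpha>M$.
\item[(ii)] There is $\bb f\in\cH^{\sigma_c(a_0)}(\R^n)$ with $\|\bb f\|_{\cH^\sigma}<\delta$ such that the solution with data $\bb v_0+\bb f$ satisfies $\psi(x_0)=T$ and
\[
\limsup_{t\uparrow T}\,(T-t)\,v_t(t,x_0)=\infty .
\]
In particular $x_0$ is not regular for this solution.
\end{enumerate}
\end{theorem}

The following corollary applies to the solutions of Theorem~\ref{thm:exist}(i) and, after a cut-off, to those of \cite{dPGM}.

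\begin{corollary}[Blow-up on a sphere]\label{cor}
Let $n\ge2$, let $\bb v_0\in C_c^\infty(\R^n)^2$ be radial, and let the points of $\{|x|=r_0\}$ be regular, with blow-up time $T_0$ and exponent $\alpha$.
\begin{enumerate}
\item[(i)] Let $\sigma>\frac n2+1+\sqrt{1+\alpha}$. For all small $\bb f\in\cH^\sigma(\R^n)$, radial or not, the points near the sphere are regular. Those with $\psi=T_0$ form a closed $C^1$ hypersurface, which tends to the sphere in $C^1$ as $\bb f\to0$. This fails for every smaller $\sigma$, including $\sigma=\frac n2+1+\sqrt{1+\alpha}$.
\item[(ii)] If $T_0<r_0$ and only radial perturbations are allowed, then Theorems~\ref{thm:stab} and~\ref{thm:instab} hold in the variable $r=|x|$, in the past of the sphere and of nearby spheres, with $\sigma_c$ replaced by $\frac32+\sqrt{1+\alpha}$.
\end{enumerate}
\end{corollary}

\begin{remark}[The rate]
The rate in Theorem~\ref{thm:stab}(iv) is $(T-t)|\log(T-t)|$. It is attained by the solutions of Theorem~\ref{thm:exist}(ii) wherever $\nabla\alpha\ne0$; see the end of Section~\ref{sec:exist}.
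\end{remark}

\begin{remark}[What is not covered]
Since $\nabla\psi=a\neq0$, a regular point of a smooth solution is never a local minimum of $\psi$. In particular, however the data of \cite{dPGM} are smoothly extended, the solution blows up earlier on neighbouring spheres. We do not describe the first singularity in time. Nor do we construct spherical blow-up with $T_0\ge r_0$, where the past of the sphere meets the origin, although Theorems~\ref{thm:stab} and~\ref{thm:instab} have no such restriction.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:lin} analyses the flow linearised at a plane wave. Section~\ref{sec:exist}, which is independent of the others, proves Theorem~\ref{thm:exist}. Section~\ref{sec:stab} proves Theorem~\ref{thm:stab}. Section~\ref{sec:instab} proves Theorem~\ref{thm:instab} and Corollary~\ref{cor}.

\subsection{Proof strategy and new difficulties}
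\begin{itemize}
\item Without symmetry the eigenvalue problem is no longer an ODE. In \cite{GLM} a Lorentz boost was used to simplify the one-dimensional eigenvalue equation, and differentiation was used to gain dissipation. We apply the boost to the whole linearised evolution, which becomes
\[
W_{ss}-\Delta_zW+2ps^{-1}W_{z_1}=0,\qquad p=\sqrt{1+\alpha}.
\]
This equation commutes with $\nabla_z$, and its energy norm grows at most like $s^{-p}$ as $s\to0$. So the flow decays modulo polynomials once $\sigma>\sigma_c$, and on polynomials it is triangular. No resolvent estimate is needed.
\item We use a Lyapunov--Perron argument, as in \cite{DS,GLM,dPGM}, but at a fixed slope, so that the stable manifold is smooth. The blow-up time over $x$ is then the zero of a scalar function of translated and dilated data. Smoothness of $\psi$ follows from the implicit function theorem, in the spirit of Angenent's parameter trick \cite{An}. The $C^{1,\omega}$ bound for rough data comes from comparing neighbouring cones, as in \cite{MZ1,N}.
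\item The growth $s^{-p}$ is almost attained by wave packets that focus at the vertex with frequencies nearly parallel to $a$. For $\sigma<\sigma_c$ such a packet starts arbitrarily small and changes the slope by a fixed amount. We follow it nonlinearly by a bootstrap of the type used by Guo and Strauss \cite{GS}, in a norm that mixes two regularities. Each step can be made to increase $\sigma_c$, so the process can be repeated indefinitely.
\end{itemize}

\subsection{Notation and standard facts}\label{sec:facts}
Boldface letters denote pairs $\bb q=(q_1,q_2)$ and operators on pairs. We write $B_R=\{|x|<R\}$, $B=B_1$ and $\|\cdot\|_\sigma=\|\cdot\|_{\cH^\sigma(B)}$. The space $\cH^k$ of \cite{GLM,dPGM} is our $\cH^{k+1}$. The spaces $\cH^\sigma(B)$, $\sigma\ge1$, form an interpolation scale, and Stein's extension operator is bounded on all of them. For $\sigma>\frac n2+1$ they embed in $C^1\times C^0$. The bilinear form $\bb N(\bb q,\bb h)=(0,\nabla q_1\cdot\nabla h_1)$ satisfies the Moser estimate
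\begin{equation}\label{eq:moser}
\|\bb N(\bb q,\bb h)\|_\sigma\lesssim\|\nabla q_1\|_{L^\infty}\|\bb h\|_\sigma+\|\bb q\|_\sigma\|\nabla h_1\|_{L^\infty}.
\end{equation}

For the sake of Corollary~\ref{cor}(ii), we prove Theorems~\ref{thm:stab} and~\ref{thm:instab} for the more general equation
\begin{equation}\label{eq:F}
v_{tt}-\Delta v=|\nabla v|^2+F(x),\qquad F\in C_c^\infty(\R^n),
\end{equation}
with Definition~\ref{def:reg} unchanged. We use the classical local theory in $\cH^\sigma$, $\sigma>\frac n2+1$ (see \cite{A} and \cite[Chapter 16]{T}), in the following form. Solutions are unique in backward cones, and higher regularity of the data persists in $D$. A solution in a closed truncated cone can be continued, and the cone lies in $D$, as long as its $\cH^\sigma$ norm on the time slices stays bounded. A compact truncated cone in $D$ remains in $D$ under small $\cH^\sigma$ perturbations of the data, and there the solution is a Lipschitz function of the data in $\cH^\sigma$. Evolution equations are understood in Duhamel form.

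\section{The linearised flow in a light cone}\label{sec:lin}

\subsection{Similarity coordinates}
Given a vertex $(T,x_0)$, set $t=T-Te^{-\tau}$, $x=x_0+Te^{-\tau}y$ and $\bb V=(v,(T-t)v_t)$. Then \eqref{eq:F} becomes
\begin{equation}\label{eq:V}
\partial_\tau\bb V=\bb L\bb V+\bb N(\bb V,\bb V)+\bb F,\qquad
\bb L\bb V=\begin{pmatrix}V_2-y\cdot\nabla V_1\\ \Delta V_1-V_2-y\cdot\nabla V_2\end{pmatrix},
\end{equation}
where $\bb F=\bb F_{T,x_0}(\tau)=(0,T^2e^{-2\tau}F(x_0+Te^{-\tau}y))$. Put $\bb e=(1,0)$. Up to a constant multiple of $\bb e$, the plane wave becomes
\[
\bb V_a(\tau)=\bb U_a+\alpha\tau\,\bb e,\qquad \bb U_a=\Bigl(-\alpha\log(1+a\cdot y),\ \frac{\alpha}{1+a\cdot y}\Bigr).
\]
If $\bb V=\bb V_a+c\,\bb e+\bb q$ with $c$ constant, then
\begin{equation}\label{eq:q}
\partial_\tau\bb q=\bb L_a\bb q+\bb N(\bb q,\bb q)+\bb F,\qquad \bb L_a=\bb L+2\bb N(\bb U_a,\cdot).
\end{equation}
Taking $T=1$ and $x_0=0$, the equation $\partial_\tau\bb q=\bb L_a\bb q$ is the similarity form of
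\begin{equation}\label{eq:lin}
w_{tt}-\Delta w+\frac{2\alpha}{\phi}\,a\cdot\nabla w=0,\qquad\phi=1-t+a\cdot x .
\end{equation}
By energy estimates in the cone and interpolation, its solution operator $\bb S_a(\tau)$ is a strongly continuous semigroup on $\cH^\sigma(B)$ for each $\sigma\ge1$. The $n+2$ functions
\begin{equation}\label{eq:modes}
\phi^{-1},\qquad 1,\qquad \partial_{a_j}v_{a,1,0}=-(\partial_{a_j}\alpha)\log\phi-\alpha x_j/\phi
\end{equation}
are linearly independent solutions of \eqref{eq:lin}. In similarity coordinates they are $e^\tau\bb m_a$, $\bb e$ and $\partial_{a_j}\bb U_a+\tau(\partial_{a_j}\alpha)\bb e$, where $\bb m_a=((1+a\cdot y)^{-1},(1+a\cdot y)^{-2})$. Hence
\[
\cU_a=\operatorname{span}\{\bb m_a,\ \bb e,\ \partial_{a_1}\bb U_a,\dots,\partial_{a_n}\bb U_a\}
\]
is invariant. On $\cU_a$ the flow is a group, $\|\bb S_a(-\tau)\|\lesssim1+\tau$ for $\tau\ge0$, and no non-zero orbit tends to zero as $\tau\to\infty$.

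\subsection{A boosted frame}
Rotate so that $a=|a|e_1$. Put $p=1/|a|$, $\gamma=(1-|a|^2)^{-1/2}$ and
\[
s=\gamma\phi,\qquad z_1=\gamma\bigl(x_1+|a|(1-t)\bigr),\qquad z_j=x_j\quad(j\ge2).
\]
The wave operator is unchanged and the cone becomes $\{|z|\le s\}$. We have $\partial_{x_1}=\gamma(|a|\partial_s+\partial_{z_1})$ and $\alpha|a|^2\gamma^2=1$. So the first-order term in \eqref{eq:lin} is $2s^{-1}(w_s+pw_{z_1})$, and $W=sw$ solves
\begin{equation}\label{eq:W}
W_{ss}-\Delta_zW+\frac{2p}{s}W_{z_1}=0 .
\end{equation}
Let $\tilde{\bb q}(\tau,y)=(W/s,W_s)$ at $s=e^{-\tau}$, $z=sy$. Then $\partial_\tau\tilde{\bb q}=\tilde{\bb L}\tilde{\bb q}$, where
\[
\tilde{\bb L}\bb q=\begin{pmatrix}q_1-y\cdot\nabla q_1-q_2\\-y\cdot\nabla q_2-\Delta q_1+2p\,\partial_1q_1\end{pmatrix}.
\]

\begin{lemma}[Change of frame]\label{lem:frame}
Let $\ell=1+\log(\gamma(1+|a|))$ and $\sigma\ge1$. If $\bb q$ and $\tilde{\bb q}$ represent the same solution of \eqref{eq:lin}, then, uniformly in $\tau$,
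\[
\|\tilde{\bb q}(\tau+\ell)\|_\sigma\lesssim\|\bb q(\tau)\|_\sigma,\qquad
\|\bb q(\tau+\ell)\|_\sigma\lesssim\|\tilde{\bb q}(\tau)\|_\sigma .
\]
\end{lemma}
\begin{proof}
By scaling we may take $\tau=0$. In the cone $|\log(s/(1-t))|\le\ell-1$. So in each inequality the slice on the left lies strictly to the future of the slice on the right. Both slices are spacelike, and \eqref{eq:lin} has smooth coefficients in the compact part of the cone between them. The usual energy estimate proves the claim for integer $\sigma$, and interpolation gives the rest.
\end{proof}

Let $\cP_j$ be the space of pairs of polynomials with $\deg q_1\le j$ and $\deg q_2\le j-1$, and let $\cP_{-1}=\{0\}$. It is invariant under $\tilde{\bb L}$. Fix an integer $N\ge2$. Let $\Pi$ be a projection onto $\cP_N$ whose coefficients are integrals against functions in $C_c^\infty(B)^2$. Then $\Pi$ and $\Pi\tilde{\bb L}$ are bounded on every $\cH^\sigma(B)$, $\sigma\ge1$.

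\begin{lemma}[Decay modulo polynomials]\label{lem:energy}
For $1\le\sigma\le N$ and $\tau\ge0$,
\[
\|(1-\Pi)\tilde{\bb q}(\tau)\|_\sigma\lesssim e^{(\sigma_c(a)-\sigma)\tau}\|\tilde{\bb q}(0)\|_\sigma .
\]
\end{lemma}
\begin{proof}
By density we may assume that $W$ is smooth. Let $E(s)=\int_{|z|<s}(W_s^2+|\nabla W|^2)\,dz$. By \eqref{eq:W},
\[
E'(s)=\int_{|z|=s}\Bigl(W_s^2+|\nabla W|^2+2W_s\,\frac{z}{s}\cdot\nabla W\Bigr)-\frac{4p}s\int_{|z|<s}W_sW_{z_1}\ \ge\ -\frac{2p}sE(s).
\]
Hence $E(s)\le s^{-2p}E(1)$ for $s\le1$. The same bound holds for each $\partial_z^\beta W$, which also solves \eqref{eq:W}. For an integer $k\geq1$ put
\[
|\bb q|_k^2=\sum_{|\beta|=k-1}\bigl(\|\nabla\partial^\beta q_1\|_{L^2(B)}^2+\|\partial^\beta q_2\|_{L^2(B)}^2\bigr).
\]
The energies of $\partial_z^\beta W$, $|\beta|=k-1$, add up to $s^{n-2(k-1)}|\tilde{\bb q}(\tau)|_k^2$. Therefore
\[
|\tilde{\bb q}(\tau)|_k\le s^{k-1-n/2-p}|\tilde{\bb q}(0)|_k=e^{(\sigma_c(a)-k)\tau}|\tilde{\bb q}(0)|_k .
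\]
If $k\le N$, then $1-\Pi$ annihilates $\cP_{k-1}$, and Poincar\'e's inequality gives $\|(1-\Pi)\bb q\|_k\lesssim|\bb q|_k$. This proves the lemma for integer $\sigma$. Now interpolate the linear map $\tilde{\bb q}(0)\mapsto(1-\Pi)\tilde{\bb q}(\tau)$.
\end{proof}

\subsection{Stable and unstable dynamics}
\begin{proposition}\label{prop:lin}
Let $0<|a|<1$ and $\sigma\ge1$. The following bounds hold on $\cH^\sigma(B)$ for $\tau\ge0$, with constants locally uniform in $a$.
\begin{enumerate}
\item[(i)] $\|\bb S_a(\tau)\|\lesssim e^{\mu\tau}$ for every $\mu>\max\{1,\sigma_c(a)-\sigma\}$.
\item[(ii)] If $\sigma>\sigma_c(a)$, there is a bounded projection $\bb P_a$ onto $\cU_a$ which commutes with $\bb S_a(\tau)$ and satisfies
\[
\|\bb S_a(\tau)(1-\bb P_a)\|\lesssim e^{-\omega\tau}\qquad\text{for every }\omega<\min\{1,\sigma-\sigma_c(a)\}.
\]
If $\sigma>\sigma_c(a)+1$, the right-hand side may be replaced by $(1+\tau)e^{-\tau}$.
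\end{enumerate}
\end{proposition}
\begin{proof}
Take $N>\sigma$. On $\cP_j/\cP_{j-1}$ the operator $\tilde{\bb L}$ acts as $\bb q\mapsto(1-j)\bb q+(0,2p\partial_1q_1)$, and the second summand has square zero. So the eigenvalues of $\tilde{\bb L}$ on $\cP_N$ are $1,0,-1,\dots,1-N$, with Jordan blocks of size at most two. There is thus an invariant splitting $\cP_N=\cP_1\oplus\cP'$ such that, for $\tau\ge0$,
\[
\|e^{\tau\tilde{\bb L}}\|_{\cP_1}\lesssim e^\tau,\qquad\|e^{-\tau\tilde{\bb L}}\|_{\cP_1}\lesssim1+\tau,\qquad\|e^{\tau\tilde{\bb L}}\|_{\cP'}\lesssim(1+\tau)e^{-\tau}.
\]
For each function in \eqref{eq:modes}, $W$ is affine in $z$ and $W_s$ is independent of $z$. Since $\dim\cP_1=n+2$, the solutions with values in $\cP_1$ are exactly the linear combinations of \eqref{eq:modes}.

Normalise $\|\tilde{\bb q}(0)\|_\sigma=1$. The polynomial part $\bb p=\Pi\tilde{\bb q}$ solves the finite-dimensional equation
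\[
\bb p'=\tilde{\bb L}\bb p+\bb r,\qquad \bb r=\Pi\tilde{\bb L}(1-\Pi)\tilde{\bb q},
\]
and $|\bb r(\tau)|\lesssim e^{(\sigma_c-\sigma)\tau}$ by Lemma~\ref{lem:energy}. Variation of constants and Lemma~\ref{lem:frame} give (i).

Now let $\sigma>\sigma_c$, and write $\bb p=\bb p^\sharp+\bb p^\flat\in\cP_1\oplus\cP'$. Then
\[
|\bb p^\flat(\tau)|\lesssim(1+\tau)e^{-\tau}+\int_0^\tau(1+\tau-\tau')e^{-(\tau-\tau')}e^{(\sigma_c-\sigma)\tau'}d\tau' .
\]
The limit $\bb p_\infty=\lim_{\tau\to\infty}e^{-\tau\tilde{\bb L}}\bb p^\sharp(\tau)$ exists, $|\bb p_\infty|\lesssim1$, and
\[
|\bb p^\sharp(\tau)-e^{\tau\tilde{\bb L}}\bb p_\infty|\lesssim\int_\tau^\infty(1+\tau'-\tau)e^{(\sigma_c-\sigma)\tau'}d\tau'\lesssim e^{(\sigma_c-\sigma)\tau}.
\]
Thus $\tilde{\bb q}(\tau)-e^{\tau\tilde{\bb L}}\bb p_\infty$ decays at the rates stated in (ii). By Lemma~\ref{lem:frame}, for each $\bb q\in\cH^\sigma(B)$ there is $\bb P_a\bb q\in\cU_a$, with $\|\bb P_a\bb q\|_\sigma\lesssim\|\bb q\|_\sigma$, such that $\bb S_a(\tau)(\bb q-\bb P_a\bb q)$ decays at these rates. This element is unique, because no non-zero orbit in $\cU_a$ decays. Uniqueness implies that $\bb P_a$ is a linear projection commuting with the flow. All the constants used are locally uniform in $a$.
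\end{proof}

\subsection{Linear waves of almost maximal growth}
The next lemma is needed only in Section~\ref{sec:instab}.

\begin{lemma}\label{lem:packet}
Let $0<|a_*|<1$ and $0<\eta<1$. For $a$ near $a_*$ there are smooth solutions $\bb w_a(\tau)$, $\tau\in\R$, of $\partial_\tau\bb w=\bb L_a\bb w$ with the following properties. The map $a\mapsto\bb w_a(0)\in C^\infty(\overline B)^2$ is continuous. For every $\sigma\ge\sigma_c(a_*)-1$, uniformly in $a$,
\begin{equation}\label{eq:packet}
\|\bb w_a(\tau)\|_\sigma\lesssim e^{(\sigma_c(a_*)-\sigma-\eta)\tau}\qquad(\tau\le0).
\end{equation}
Finally, $\bb P_{a_*}\bb w_{a_*}(0)=c\,\bb e+b\cdot\partial_a\bb U_{a_*}$ for some $c\in\R$ and $b\in\R^n$ with $a_*\cdot b=-1$.
\end{lemma}
\begin{proof}
For $\nu>0$ and $\rho\ge0$ consider the Whittaker-type function
\[
G_\nu(\rho)=\int_0^\infty e^{-\rho(u-i/2)}\,u^{\nu-1}(1+iu)^{-\nu-1}\,du .
\]
We have $(u-i/2)^2+\frac14=-iu(1+iu)$ and $\frac{d}{du}[u^\nu(1+iu)^{-\nu}]=\nu u^{\nu-1}(1+iu)^{-\nu-1}$. An integration by parts therefore gives
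\[
G_\nu''+\Bigl(\frac14+\frac{i\nu}\rho\Bigr)G_\nu=0\quad(\rho>0),\qquad G_\nu(0)=\nu^{-1}e^{-i\pi\nu/2}\ne0 .
\]
Also $G_\nu$ is continuous at $0$, and $|G_\nu|+|G_\nu'|\lesssim\rho^{-\nu}$ for $\rho\ge1$.

Choose the rotation taking $a$ to $|a|e_1$ continuously in $a$. Let $0\le\chi\in C_c^\infty(\R^n)$ be non-zero and supported so close to $e_1$ that $\nu(\xi):=p\xi_1/|\xi|\ge|a_*|^{-1}-\eta$ on its support, for all $a$ near $a_*$. Then
\[
W(s,z)=\operatorname{Re}\int_{\R^n}e^{iz\cdot\xi}\chi(\xi)\,\frac{G_{\nu(\xi)}(2|\xi|s)}{i\,G_{\nu(\xi)}(0)}\,d\xi
\]
is a smooth solution of \eqref{eq:W} for $s>0$. By Plancherel's theorem, all $H^k(\R^n)$ norms of $W(s)$ and $W_s(s)$ are $O(s^{-1/|a_*|+\eta})$ for $s\ge1$. Rescaling gives $\|\tilde{\bb q}(\tau)\|_k\lesssim s^{k-\sigma_c(a_*)+\eta}$ for $s=e^{-\tau}\ge1$ and integers $k\ge1$. Interpolation and Lemma~\ref{lem:frame} give \eqref{eq:packet} for the corresponding solution $\bb w_a$.

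Now take $a=a_*$ and write $\bb P_{a}\bb w_{a}(0)=\beta\bb m_a+c\,\bb e+b\cdot\partial_a\bb U_a$. Let $W^\sharp$ be the solution of \eqref{eq:W} with these data. Since $x_1=\gamma(z_1-|a|s)$, \eqref{eq:modes} gives $\partial_{z_1}W^\sharp=-\alpha\gamma^2b_1$. By Proposition~\ref{prop:lin}(ii), Lemma~\ref{lem:frame} and Sobolev embedding, $\partial_{z_1}(W-W^\sharp)(s,0)\to0$ as $s\to0$. On the other hand $\partial_{z_1}W(s,0)\to\int\xi_1\chi\,d\xi>0$. Hence $a_*\cdot b\ne0$. It remains to subtract $\beta e^\tau\bb m_a$ from $\bb w_a$, which preserves \eqref{eq:packet} for $\sigma\ge\sigma_c(a_*)-1$, and to multiply by a constant.
\end{proof}

\section{Construction of blow-up solutions}\label{sec:exist}

\subsection{Proof of Theorem~\ref{thm:exist}(i)}
Put $p=\sqrt{1+\alpha}$, $d=\frac{n-2}2\ge0$ and $r=|x|$. With a parameter $M\ge d$ to be chosen, we look for
\[
v=-(M+d)\log r+V(\rho),\qquad\rho=\frac{T_0-r_0/p-t}{r}.
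\]
Note that $\Psi-t=r(\rho+1/p)$. With $P=V'$ and $Z=rv_r=-(M+d)-\rho P$, equation \eqref{eq:nlw} reads $(1-\rho^2)P'=Z^2+2dZ+\rho P$, that is,
\begin{equation}\label{eq:ric}
(1-\rho^2)P'=\rho^2P^2+(2M+1)\rho P+c,\qquad c=M^2-d^2 .
\end{equation}
We need a solution that is analytic on $(-1/p,\infty)$ and has a pole at $-1/p$.

\emph{Step 1: the point $\rho=1$.} At $\rho=1$ the right-hand side vanishes for $P=P_+:=-M-\frac12+k$, where $k=(M+\frac14+d^2)^{1/2}$. For $R=P-P_+$ the equation takes the form $(\rho-1)R'+kR=g(\rho,R)$, with $g$ analytic and $g=O(|\rho-1|+R^2)$. We solve
\[
R(\rho)=\int_0^1\theta^{k-1}g(\rho_\theta,R(\rho_\theta))\,d\theta,\qquad\rho_\theta=1+\theta(\rho-1),
\]
by contraction among small holomorphic functions on a small disc around $1$. This gives a real-analytic solution with $P(1)=P_+$, depending continuously on $M\ge d$. For $M=d$ it vanishes identically. From now on $M>d$, so that $c>0$ and $-M<P_+<0$.

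\emph{Step 2: $\rho>1$.} The function $X=\rho P$ satisfies
\[
(\rho-\rho^{-1})X'=d^2-(X+M)^2-\rho^{-2}X .
\]
The right-hand side is negative at $X=0$ and positive at $X=-M$. So $X$ stays in $(-M,0)$, and $P$ exists for all $\rho\ge1$.

\emph{Step 3: $\rho<1$.} Let $(\rho_0,1]$ be the maximal interval of existence in $(-1,1]$. Since $P(1)<0$ and $P'>0$ at any zero of $P$, we have $P<0$ on this interval. For $\rho\le0$ it follows that
\begin{equation}\label{eq:ricineq}
(1-\rho^2)P'\ge\rho^2P^2+c .
\end{equation}
As $\int_\R dP/(\frac14P^2+c)$ converges and $\int_{-1}^{-1/2}d\rho/(1-\rho^2)$ diverges, $\rho_0>-1$. Thus $Q=1/P$ vanishes at $\rho_0$ and solves the regular equation
\begin{equation}\label{eq:Q}
(1-\rho^2)Q'=-\rho^2-(2M+1)\rho Q-cQ^2
\end{equation}
near $\rho_0$. The zero is simple if $\rho_0\ne0$ and triple if $\rho_0=0$. In both cases $Q$ changes sign, so $\rho_0$ is a continuous function of $M$.

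As $M\downarrow d$, $P\to0$ locally uniformly on $(-1,1]$, and so $\rho_0\to-1$. Next suppose that $\rho_0<-\epsilon<0$. By \eqref{eq:ricineq}, $P(-\epsilon)\le-c\epsilon$ and $(-1/P)'\ge\epsilon^2$ on $(\rho_0,-\epsilon)$. Hence $\rho_0\ge-\epsilon-1/(c\epsilon^3)$. This shows that $\liminf_{M\to\infty}\rho_0\ge0$. We can therefore choose $M$ with $\rho_0=-1/p$.

\emph{Step 4: conclusion.} By \eqref{eq:Q}, $Q'(\rho_0)=-1/(p^2-1)=-1/\alpha$. Hence $V+\alpha\log(\rho+1/p)$ is analytic near $[-1/p,\infty)$, and $v$ has the stated form. If $T_0<r_0$, the annulus $\{|r-r_0|\le T_0\}$ lies in $\{r>0,\ \Psi>0\}$. Multiply the data at $t=0$ by a radial cut-off supported in the latter set and equal to $1$ near the annulus. This does not change $v$ in the cones $\Gamma(T_0,x_0)$, $|x_0|=r_0$. Taylor expansion of $\Psi$ and $h$ shows that each such $x_0$ is regular, with slope $x_0/(pr_0)$. \qed

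\subsection{Proof of Theorem~\ref{thm:exist}(ii)}
We first construct a solution that is singular on $\{t=\Psi(x)\}$. In this subsection $s=\Psi(x)-t$, $a=\nabla\Psi$ and $\alpha=\alpha(a(x))$. In the coordinates $(s,x)$ the equation is $\mathcal R(v)=0$, where
\[
\mathcal R(v)=\Box v-|\nabla v+av_s|^2,\qquad
\Box=(1-|a|^2)\partial_s^2-2a\cdot\nabla\partial_s-(\operatorname{div}a)\partial_s-\Delta .
\]
On $\{a\ne0\}$ we seek a formal solution
\begin{equation}\label{eq:series}
v\sim-\alpha\log s+\varkappa+\sum_{j\ge1}s^jP_j(\log s,x),
\end{equation}
where $P_j(l,x)$ is a polynomial in $l$ with smooth coefficients. The terms of order $s^{-2}$ cancel because $\alpha|a|^2=1-|a|^2$. Adding $s^jP_j$ leaves the terms of $\mathcal R$ of order less than $j-2$ unchanged, and it changes the coefficient of $s^{j-2}$ by
\[
(1-|a|^2)(j+\partial_l)(j+1+\partial_l)P_j .
\]
This operator is invertible on polynomials and preserves the degree. So the $P_j$ are determined recursively, and $\deg P_1\le1$. Borel summation gives a smooth function $v^*$ on $\{s>0,\ a\neq0\}$ with the expansion \eqref{eq:series}. All derivatives of $\mathcal R(v^*)$ vanish to infinite order at $s=0$, locally uniformly in $x$.

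Let $\chi\in C_c^\infty(\{a\ne0\})$ equal $1$ on a neighbourhood $U$ of $K$. For small $s_*>0$, solve
\[
\Box w=2\chi\,(\nabla v^*+av_s^*)\cdot(\nabla w+aw_s)+|\nabla w+aw_s|^2-\chi\mathcal R(v^*)
\]
on $\R^n$ for $s\ge s_*$, with zero data at $s=s_*$. The slices $s=\text{const}$ are uniformly spacelike. The coefficient $\chi(\nabla v^*+av^*_s)$ and all its $x$-derivatives are $O(1/s)$. Let $e_k\simeq\|w\|_{H^{k+1}}+\|w_s\|_{H^k}$ be the square root of the standard energy of order $k$, and fix an integer $k_0>n/2$. For $s\le1$, $k\ge k_0$ and all $N$, the energy inequality and the Moser estimate give
\[
e_k'\le C_k(s^{-1}+e_{k_0})e_k+C_{k,N}s^N .
\]
As long as $e_{k_0}\le1$, Gr\"onwall's inequality with $N>2C_k$ yields $e_k\lesssim_{k,N}s^N$, uniformly in $s_*$. The case $k=k_0$ shows that $e_{k_0}\le1$ persists up to a time $s_0>0$ independent of $s_*$. Let $s_*\to0$ along a subsequence. We obtain a smooth solution $w$ on $(0,s_0)\times\R^n$ which vanishes to infinite order at $s=0$, together with its derivatives.

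Then $v=v^*+w$ solves \eqref{eq:nlw} on $(0,s_0)\times U$ and has the expansion \eqref{eq:series}. If $T$ is small, the backward cones with vertices $(\Psi(x_0),x_0)$, for $x_0$ near $K$, stay in this region down to $t=-T$. Cut off the data at $t=-T$ and translate in time. In the cone over $x_0$, with $\lambda$ the time remaining to the vertex and $x=x_0+\lambda y$, \eqref{eq:series} gives
\[
\zeta=\bigl(c_1(x_0)(1+a(x_0)\cdot y)-\nabla\alpha(x_0)\cdot y\bigr)\lambda\log\lambda+O(\lambda),
\]
where $c_1$ is the coefficient of $l$ in $P_1$. Likewise $\lambda\nabla_{t,x}\zeta=O(\lambda|\log\lambda|)$. So $x_0$ is regular with the stated parameters. \qed

\medskip
If $\nabla\alpha(x_0)\ne0$, the coefficient of $\lambda\log\lambda$ above does not vanish identically in $y$. Hence the rate in Theorem~\ref{thm:stab}(iv) is optimal.

\section{Stability above the threshold}\label{sec:stab}

\subsection{From pointwise to Sobolev convergence}
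\begin{lemma}\label{lem:upgrade}
Let $x_0$ be a regular point with slope $a$, and let the data belong to $\cH^\sigma(\R^n)$ with $\sigma>\sigma_c(a)$. Then $\|\bb q_{x_0}(\tau)\|_\sigma\to0$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
The function $\bb q=\bb q_{x_0}$ is continuous in $\cH^\sigma(B)$ and solves \eqref{eq:q}. By assumption $\epsilon(\tau):=\|\bb q(\tau)\|_{C^1\times C^0}\to0$. Let $m(\tau)=\|(1-\bb P_a)\bb q(\tau)\|_\sigma$. Since $\cU_a$ is finite-dimensional, $\|\bb P_a\bb q\|_\sigma\lesssim\|\bb P_a\bb q\|_{L^\infty}\lesssim\epsilon+m$, and so $\|\bb q\|_\sigma\lesssim\epsilon+m$. By Proposition~\ref{prop:lin}(ii) and \eqref{eq:moser}, for some $\omega>0$ and all $\tau\ge\tau_1\ge0$,
\[
m(\tau)\lesssim e^{-\omega(\tau-\tau_1)}m(\tau_1)+\int_{\tau_1}^\tau e^{-\omega(\tau-\tau')}\bigl(\epsilon(\epsilon+m)+e^{-2\tau'}\bigr)d\tau' .
\]
Taking $\tau_1$ large, we see that $m$ is bounded. The same inequality then gives $m\to0$.
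\end{proof}

\subsection{A smooth stable manifold}
Fix $a_0$, $0<\omega<1$ and $\sigma>\sigma_c(a_0)+\omega$. Let $\cX$ be the space of continuous maps $\bb q:[0,\infty)\to\cH^\sigma(B)$ with $\|\bb q\|_\cX=\sup_\tau e^{\omega\tau}\|\bb q(\tau)\|_\sigma<\infty$. In this subsection $\bb S$, $\bb P$, $\bb m$ and $\cU$ refer to the slope $a_0$. By Proposition~\ref{prop:lin}, applied with a slightly larger $\omega$, the operator
\[
(\bb K\bb G)(\tau)=\int_0^\tau\bb S(\tau-\tau')(1-\bb P)\bb G(\tau')\,d\tau'-\int_\tau^\infty\bb S(\tau-\tau')\bb P\bb G(\tau')\,d\tau'
\]
is bounded on $\cX$. For $\bb q,\bb G\in\cX$, the equation $\partial_\tau\bb q=\bb L_{a_0}\bb q+\bb G$ holds if and only if
\begin{equation}\label{eq:LP}
\bb q=\bb S(\cdot)(1-\bb P)\bb q(0)+\bb K\bb G .
\end{equation}
Indeed, the right-hand side is a solution in $\cX$. If $\bb q$ is another one, their difference is a decaying orbit in $\cU$, and so it vanishes.

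\begin{proposition}\label{prop:manifold}
There are a neighbourhood $\mathcal O$ of $(\bb U_{a_0},0)$ in $\cH^\sigma(B)\times\cX$ and a smooth map
\[
(\mathsf b,\mathsf a,\mathsf c,\mathsf q):\mathcal O\to\R\times\R^n\times\R\times\cX,
\]
with bounded first and second derivatives, such that the following holds. Its value at $(\bb u,\bb F)$ is the unique $(\beta,a,c,\bb q)$ near $(0,a_0,0,0)$ for which $\bb V=\bb V_a+c\,\bb e+\bb q$ solves \eqref{eq:V} with $\bb V(0)=\bb u-\beta\bb m$. At $(\bb U_{a_0},0)$, the derivatives in a direction $(\dot{\bb u},0)$ are determined by
\begin{equation}\label{eq:deriv}
\bb P\dot{\bb u}=\dot{\mathsf b}\,\bb m+\dot{\mathsf c}\,\bb e+\dot{\mathsf a}\cdot\partial_a\bb U_{a_0}.
\end{equation}
\end{proposition}
\begin{proof}
Put
\[
\bb d=\bb u-\beta\bb m-\bb U_a-c\,\bb e,\qquad
\bb G=2\bb N(\bb U_a-\bb U_{a_0},\bb q)+\bb N(\bb q,\bb q)+\bb F .
\]
By \eqref{eq:q} and \eqref{eq:LP}, the required property is equivalent to the vanishing of
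\[
\bigl(\bb q-\bb S(\cdot)(1-\bb P)\bb d-\bb K\bb G,\ \ \bb P\bb q(0)-\bb P\bb d\bigr)\in\cX\times\cU .
\]
By \eqref{eq:moser} this is a smooth function of all its arguments. At the base point, its derivative with respect to $(\beta,a,c,\bb q)$ is
\[
(\dot\beta,\dot a,\dot c,\dot{\bb q})\mapsto\bigl(\dot{\bb q},\ \ \bb P\dot{\bb q}(0)+\dot\beta\bb m+\dot c\,\bb e+\dot a\cdot\partial_a\bb U_{a_0}\bigr),
\]
which is an isomorphism. The implicit function theorem gives the map. In the direction $(\dot{\bb u},0)$ we find $\dot{\bb q}=\bb S(\cdot)(1-\bb P)\dot{\bb u}$, so $\bb P\dot{\bb q}(0)=0$, and \eqref{eq:deriv} follows.
\end{proof}

\subsection{Finite-dimensional reduction}
Given data $\bb u$ at $t=0$ and a vertex $(T,x)$, the initial value and the source in similarity coordinates are
\[
\bb D(T,x)=\Bigl(\bigl(u_1(x+T\,\cdot),\ Tu_2(x+T\,\cdot)\bigr),\ \bb F_{T,x}\Bigr)\in\cH^\sigma(B)\times\cX .
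\]
This is jointly continuous in $(T,x,\bb u)$ for $\bb u\in\cH^\sigma$, and Lipschitz in $\bb u$, locally uniformly in $(T,x)$. It is $C^m$ in $(T,x)$ if $\bb u\in\cH^{\sigma+m}$.

\begin{proposition}\label{prop:local}
Let $a_0,\sigma,\omega$ be as above and let $N\ge\sigma$ be an integer. There are $0<\epsilon\le\rho$ with the following property. Suppose that the data equal $\bb U_{a_0}+\bb g$ on $B_{1+2\rho}$, where
\[
\|\bb g\|_{\cH^\sigma(\R^n)}\le\epsilon,\qquad\|F\|_{C^N(B_2)}\le\epsilon .
\]
Then every $|x|\le\epsilon$ is regular, and $\psi(x)$ is the only zero of $T\mapsto\mathsf b(\bb D(T,x))$ in $[1-\rho,1+\rho]$. With $\bb D=\bb D(\psi(x),x)$,
\begin{equation}\label{eq:params}
a(x)=\mathsf a(\bb D),\qquad\kappa(x)=\mathsf c(\bb D)+\alpha(a(x))\log\psi(x),\qquad\bb q_x=\mathsf q(\bb D).
\end{equation}
These quantities and $\psi(x)$ are continuous in $(x,\bb g)$. If moreover $\|\bb g\|_{\cH^{\sigma+1}(\R^n)}\le\epsilon$, then
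\begin{equation}\label{eq:trans}
\partial_T\,\mathsf b(\bb D(T,x))\ge\alpha(a_0)/2\qquad(|T-1|\le\rho,\ |x|\le\epsilon).
\end{equation}
\end{proposition}
\begin{proof}
First let $\bb g=0$ and $F=0$. Then $\mathsf b(\bb D(1,0))=0$, and a direct computation gives $\partial_T\bb D(1,0)=(\alpha(a_0)(\bb m-\bb e),0)$. By \eqref{eq:deriv}, $\partial_T\mathsf b(\bb D)=\alpha(a_0)$ at $(1,0)$. Choose $\rho<\frac12$ so small that $(1+2\rho)|a_0|<1$, and that $\bb D(T,x)\in\mathcal O$ and $\partial_T\mathsf b(\bb D)\ge\frac34\alpha(a_0)$ for $|T-1|,|x|\le\rho$.

If $\epsilon$ is small enough, then for $\bb g$, $F$ and $x$ as in the statement we still have $\bb D(T,x)\in\mathcal O$ and $\pm\mathsf b(\bb D(1\pm\rho,x))>0$. Under the stronger assumption on $\bb g$, \eqref{eq:trans} holds as well. By continuity, $\mathsf b(\bb D(T,x))=0$ for some $T$. For any such $T$, Proposition~\ref{prop:manifold} gives the solution with our data in all of $\Gamma(T,x)$, and $v(t,x)\to\infty$ as $t\uparrow T$. Hence $T=\psi(x)$, so the zero is unique. Also $x$ is regular and \eqref{eq:params} holds. The unique zero of a jointly continuous function on a compact interval depends continuously on the parameters.
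\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
By compactness we may assume that $K$ is a single point, and by translation that $K=\{0\}$. Let $T_0,a_0,\kappa_0$ be its parameters.

\emph{Proof of} (i). For $t_1<T_0$ put $\lambda=T_0-t_1$, and rescale any solution by
\[
v^\lambda(t,x)=v(t_1+\lambda t,\lambda x)+\alpha(a_0)\log\lambda-\kappa_0 .
\]
The source becomes $\lambda^2F(\lambda\,\cdot)$, which tends to zero in $C^N(B_2)$ as $\lambda\to0$. By Lemma~\ref{lem:upgrade}, the data of the rescaled unperturbed solution tend to $\bb U_{a_0}$ in $\cH^\sigma(B)$. Fix $\lambda$ so that both errors are much smaller than the $\epsilon$ of Proposition~\ref{prop:local}.

The domain $D$ is relatively open and dilations are strongly continuous on $\cH^\sigma$. So for some small $\theta>0$ the rescaled data are defined on $B_{1+\theta}$, and their distance to $\bb U_{a_0}$ in $\cH^\sigma(B_{1+\theta})$ is still much smaller than $\epsilon$. By the local theory, for small $\bb f$ the perturbed solution exists in the past of $\{t_1\}\times\overline{B_{\lambda(1+\theta)}}$. Its rescaled data are $\bb U_{a_0}+\bb g[\bb f]$ on $B_{1+\theta}$, with $\bb g[\bb f]$ Lipschitz in $\bb f$. Extend $\bb g[\bb f]$ to $\R^n$ by Stein's operator, whose norm is bounded independently of $\theta\le1$. Proposition~\ref{prop:local} applies to the extended data.

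Let $\tilde\psi(x,\bb f)$ be the blow-up time for the extended data. For $\bb f=0$ the extension does not change the solution in $\Gamma(1,0)$, so $\tilde\psi(0,0)=1$. By continuity, $|x|+\tilde\psi(x,\bb f)<1+\theta$ for small $x$ and $\bb f$. The corresponding cones therefore do not see the extension, and Proposition~\ref{prop:local} describes the true solution in them. This proves (i) for $t\ge t_1$. For $t\le t_1$ the bound follows from the local theory. Shrinking $U$ and $\delta$, we may assume that $a(x)$ stays close to $a_0$, and in particular that $\sigma>\sigma_c(a(x))+\omega$ on $U$.

\emph{Proof of} (ii). Let $x,x'\in U$ with $d=|x-x'|$ small. Let $T,a,\alpha$ and $T',a',\alpha'$ be their parameters, so that $|T-T'|\le d$. Put $t=T-2d$. The point $(t,x')$ lies in both cones, and
\[
\phi=T-t+a\cdot(x'-x),\qquad\phi'=T'-t
\]
both belong to $[d,3d]$. By (i) and Sobolev embedding, at this point
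\[
(v_t,\nabla v)=\frac\alpha\phi\bigl((1,-a)+O(d^\omega)\bigr)=\frac{\alpha'}{\phi'}\bigl((1,-a')+O(d^\omega)\bigr).
\]
Comparing $\nabla v/v_t$ gives $|a-a'|\lesssim d^\omega$. Comparing $v_t$ then gives $|\phi-\phi'|\lesssim d^{1+\omega}$, that is,
\[
|\psi(x')-\psi(x)-a(x)\cdot(x'-x)|\lesssim|x'-x|^{1+\omega}.
\]

\emph{Proof of} (iii). By Lemma~\ref{lem:upgrade} with index $\sigma+1$, we can choose $\lambda$ and $\theta$ so that also $\|\bb g[0]\|_{\cH^{\sigma+1}}\le\epsilon$. Write $\bb D[\bb f]$ for the map $\bb D$ of the rescaled problem. Then $\mathsf b(\bb D[0])$ satisfies \eqref{eq:trans}, and $\bb D[\bb f]-\bb D[0]=O(\|\bb f\|_{\cH^\sigma})$. So the zeros $T$ of $\mathsf b(\bb D[\bb f](\cdot,x))$ and $T'$ of $\mathsf b(\bb D[0](\cdot,x))$ differ by $O(\|\bb f\|_{\cH^\sigma})$. Since $\bb D[0]$ is $C^1$,
\[
\|\bb D[\bb f](T,x)-\bb D[0](T',x)\|\lesssim\|\bb f\|_{\cH^\sigma}.
\]
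Now \eqref{eq:params} gives the estimate, with similarity time counted from $t_1$.

Counting it from $t=0$ instead shifts $\tau$ by $\log(\psi/(\psi-t_1))$. The shifts for the two solutions differ by $O(\|\bb f\|_{\cH^\sigma})$. This does not affect the estimate, because \eqref{eq:q} and part (i) with index $\sigma+1$ give $\|\partial_\tau\bb q_{0,x}\|_\sigma\lesssim e^{-\omega\tau}$, after shrinking $U$. On the remaining bounded interval of $\tau$ we use the local theory and the additional derivative of $\bb v_0$.

\emph{Proof of} (iv). We may take $\bb v_0+\bb f$ as the unperturbed data and any point of $U$ as the base point. As in (iii), \eqref{eq:trans} holds, and now $\bb D$ is $C^m$ in $(T,x)$. By the implicit function theorem and \eqref{eq:params}, $\psi$, $a$ and $\kappa$ are $C^m$ near the base point. Since $\nabla\psi=a$, we have $\psi\in C^{m+1}$.

Finally $\sigma+1>\sigma_c(a(x))+1$, so (i) gives $\|\bb q_x\|_{\sigma+1}\lesssim e^{-3\tau/4}$. Thus $\bb G=\bb N(\bb q_x,\bb q_x)+\bb F$ is $O(e^{-3\tau/2})$ in $\cH^{\sigma+1}(B)$. Insert this in \eqref{eq:LP} at the slope $a(x)$, and use the last assertion of Proposition~\ref{prop:lin}. The result is $\|\bb q_x\|_{\sigma+1}\lesssim(1+\tau)e^{-\tau}$. \qed

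\section{Instability at and below the threshold}\label{sec:instab}

In this section $v$ is a solution with data $\bb v_0\in C_c^\infty(\R^n)^2$, and $x_0$ is a regular point with blow-up time $T$ and slope $a$. We always use similarity coordinates with vertex $(T,x_0)$, and write $\bb V=\bb V_a+c\,\bb e+\bb q$. Constants that depend on $v$ are denoted by $C_v$. By Theorem~\ref{thm:stab},
\begin{equation}\label{eq:bg}
\|\bb q(\tau)\|_\sigma\le C_{v,\sigma}\,e^{-\tau/2}\qquad\text{for every }\sigma .
\end{equation}

\subsection{Moving a perturbation back to the initial time}
\begin{lemma}\label{lem:back}
Let $\sigma>\frac n2+1$. There is a constant $\Lambda$, which depends on $\sigma$ and locally uniformly on $a$ but not otherwise on $v$, with the following property. If $\tau_0\ge0$, $\bb d\in C^\infty(\overline B)^2$ and $C_ve^{\Lambda\tau_0}\|\bb d\|_\sigma\le1$, then there is $\bb f\in C_c^\infty(\R^n)^2$ with
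\[
\|\bb f\|_{\cH^\sigma(\R^n)}\le C_ve^{\Lambda\tau_0}\|\bb d\|_\sigma
\]
such that the solution $\bb V'$ with data $\bb v_0+\bb f$ exists on $[0,\tau_0]$ and $\bb V'(\tau_0)=\bb V(\tau_0)+\bb d$.
\end{lemma}
\begin{proof}
Consider an interval of similarity time of length at most one. After rescaling, it corresponds to the region $\{0\le t\le t',\ |x|\le1-t\}$ with $t'\le1-e^{-1}$. Using Stein's operator on each slice, extend $\nabla v$ to a smooth compactly supported vector field $A$ on $[0,t']\times\R^n$. Extend the perturbation prescribed at $t=t'$ in the same way, and solve
\[
w_{tt}-\Delta w=2A\cdot\nabla w+|\nabla w|^2
\]
backwards on $\R^n$. If the prescribed perturbation is small in $\cH^\sigma$, then $w$ exists on $[0,t']$ and is smooth and compactly supported. Its $\cH^\sigma$ norm grows by at most a constant factor. The smallness needed and the factor depend only on $\sup_t\|A\|_{H^{\sigma-1}}$. In the cone, $v+w$ solves \eqref{eq:F}.

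Iterate this from $\tau_0$ down to $0$. By \eqref{eq:bg}, $\|\bb q\|_\sigma\le1$ on all but a number of intervals depending only on $v$. On those intervals where $\|\bb q\|_\sigma\le1$, the factor is at most some $e^\Lambda$ depending only on $a$ and $\sigma$. The other intervals contribute to $C_v$.
\end{proof}

\subsection{A jump of the slope}
\begin{proposition}\label{prop:jump}
Let $0<|a_*|<1$, $0<g\le1$ and $\sigma=\sigma_c(a_*)-g$. There are $\epsilon>0$ and a neighbourhood $\mathcal N$ of $a_*$ with the following property. Let $v$ be as above, with $a\in\mathcal N$. Then for every $\delta>0$ there is $\bb f\in C_c^\infty(\R^n)^2$ with $\|\bb f\|_{\cH^\sigma}<\delta$ such that $x_0$ is regular for $\bb v_0+\bb f$, with blow-up time $T$ and a slope $a'$ satisfying
\[
|a'|^2\le|a|^2-\epsilon .
\]
\end{proposition}
The essential point is that $\epsilon$ depends neither on $\delta$ nor on $v$.

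\begin{proof}
Let $\Lambda$ be the constant of Lemma~\ref{lem:back} for slopes near $a_*$. Choose $0<\theta\le\frac12$ with $\Lambda\theta\le g/8$, and put
\[
\eta=\min\{\theta/8,\ g/2\},\qquad\sigma_1=\sigma_c(a_*)-1,\qquad\sigma_2=\sigma_c(a_*)+\eta .
\]
Note that $\sigma_1>\frac n2+1$. Take $a$ so close to $a_*$ that $|\sigma_c(a)-\sigma_c(a_*)|\le\eta/2$ and Lemma~\ref{lem:packet} applies. For small $\epsilon$, large $L$ and $\lambda\in[-1,1]$, consider the linear solution
\[
\bb z(\tau)=\epsilon\bigl(\bb w_a(\tau-L)+\lambda e^{\tau-L}\bb m_a\bigr).
\]
Put $\tau_0=\theta L$. Let $\bb V'=\bb V+\bb d$ be the solution of \eqref{eq:V} with $\bb d(\tau_0)=\bb z(\tau_0)$. Implicit constants below are independent of $v,a,L,\lambda,\epsilon$.

\emph{Step 1: the perturbation is initially small.} By \eqref{eq:packet},
\[
\|\bb z(\tau_0)\|_\sigma\lesssim e^{-(g-\eta)(1-\theta)L}\le e^{-gL/4}.
\]
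By Lemma~\ref{lem:back}, for large $L$ the solution $\bb V'$ arises from data $\bb v_0+\bb f$ with $\bb f\in C_c^\infty$ and $\|\bb f\|_{\cH^\sigma}\lesssim C_ve^{-gL/8}$.

\emph{Step 2: the evolution up to time $L$.} The source cancels in the equation for $\bb d$, and
\begin{equation}\label{eq:d}
\bb d(\tau)=\bb z(\tau)+\int_{\tau_0}^\tau\bb S_a(\tau-\tau')\bigl[2\bb N(\bb q,\bb d)+\bb N(\bb d,\bb d)\bigr](\tau')\,d\tau' .
\end{equation}
For $\tau\le L$ define
\[
\tn{\bb h}_\tau=\|\bb h\|_{\sigma_1}+e^{(1+\eta)(\tau-L)}\|\bb h\|_{\sigma_2}.
\]
By \eqref{eq:packet}, \eqref{eq:bg} and \eqref{eq:moser},
\[
\tn{\bb z(\tau)}_\tau\lesssim\epsilon e^{(1-\eta)(\tau-L)},\qquad
\tn{\bb q(\tau)}_\tau\le C_ve^{-\tau/2},\qquad
\tn{\bb N(\bb h,\bb h')}_\tau\lesssim\tn{\bb h}_\tau\tn{\bb h'}_\tau .
\]
Since $\cU_a$ is finite-dimensional, $\|\bb h\|_{\sigma_2}\lesssim\|(1-\bb P_a)\bb h\|_{\sigma_2}+\|\bb h\|_{\sigma_1}$. So Proposition~\ref{prop:lin} gives
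\[
\|\bb S_a(\tau)\bb h\|_{\sigma_1}\lesssim e^{(1+\eta)\tau}\|\bb h\|_{\sigma_1},\qquad
\|\bb S_a(\tau)\bb h\|_{\sigma_2}\lesssim\|\bb h\|_{\sigma_2}+e^{(1+\eta)\tau}\|\bb h\|_{\sigma_1}.
\]
Hence, for $\tau'\le\tau\le L$,
\[
\tn{\bb S_a(\tau-\tau')\bb h}_\tau\lesssim e^{(1+\eta)(\tau-\tau')}\tn{\bb h}_{\tau'} .
\]
Let $Y=Y(\tau)=\sup_{\tau_0\le\tau'\le\tau}e^{(1-\eta)(L-\tau')}\tn{\bb d(\tau')}_{\tau'}$. Inserting these bounds in \eqref{eq:d}, we obtain
\begin{align*}
e^{(1-\eta)(L-\tau)}\tn{\bb d(\tau)-\bb z(\tau)}_\tau
&\lesssim\int_{\tau_0}^\tau e^{2\eta(\tau-\tau')}\bigl(C_ve^{-\tau'/2}Y+e^{(1-\eta)(\tau'-L)}Y^2\bigr)d\tau'\\
&\lesssim C_ve^{-\theta L/4}Y+Y^2 .
\end{align*}
Here we used $2\eta\le\theta/4$ and $3\eta<1$. For small $\epsilon$ and large $L$, a continuity argument gives $Y\lesssim\epsilon$. Thus $\bb V'$ exists on $[\tau_0,L]$, depends continuously on $\lambda$, and satisfies
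\begin{equation}\label{eq:atL}
\bb u:=\bb V'(L)-(\alpha L+c)\bb e=\bb U_a+\epsilon(\bb w_a(0)+\lambda\bb m_a)+O(\epsilon^2)+o_L(1)\quad\text{in }\cH^{\sigma_2}(B).
\end{equation}
Here $o_L(1)$ tends to zero as $L\to\infty$ for fixed $v$, uniformly in $\lambda$.

\emph{Step 3: the new slope.} Apply Proposition~\ref{prop:manifold} at $a_*$, with index $\sigma_2$ and $\omega=\eta/2$, to the pair $(\bb u,\bb F(L+\cdot))$. The second entry is $o_L(1)$ in $\cX$. By uniqueness, $(\mathsf b,\mathsf a)(\bb U_a,0)=(0,a)$ for $a$ near $a_*$. Expand around this point, using \eqref{eq:atL}, \eqref{eq:deriv} and Lemma~\ref{lem:packet}. We find
\[
(\mathsf b,\mathsf a)=(0,a)+\epsilon(\lambda,b)+O\bigl(\epsilon^2+\epsilon\,\varrho(a)\bigr)+o_L(1),
\]
where $a_*\cdot b=-1$, and $\varrho(a)\to0$ as $a\to a_*$ independently of $v$, $\epsilon$ and $L$.

Fix $\mathcal N$ and $\epsilon$ sufficiently small, and then, given $v$, take $L$ large. Then $\pm\mathsf b>0$ for $\lambda=\pm1$, so $\mathsf b=0$ for some $\lambda$. For this $\lambda$ the solution $\bb V'$ exists for all $\tau$, and $x_0$ is regular with blow-up time $T$ and slope $a'=\mathsf a$. Moreover
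\[
|a'|^2=|a|^2-2\epsilon+O\bigl(\epsilon^2+\epsilon\varrho(a)+\epsilon|a-a_*|\bigr)+o_L(1)\le|a|^2-\epsilon .
\]
By Step 1, $\|\bb f\|_{\cH^\sigma}<\delta$ if $L$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:instab}}
The norms increase with $\sigma$, so we may assume that $\sigma=\sigma_c(a_0)$.

\emph{Proof of} (i). Let $\mathcal S$ be the set of slopes at $x_0$ of those data $\bb v_0+\bb f$, with $\bb f\in C_c^\infty$ and $\|\bb f\|_{\cH^\sigma}<\delta$, for which $x_0$ is regular with blow-up time $T$. We must show that $m:=\inf_{a\in\mathcal S}|a|$ is zero.

We first show that $m<|a_0|$. Apply Proposition~\ref{prop:manifold} at $a_0$, with index $\sigma+1$ and $\omega=\frac14$. For large $\tau_1$, put $\bb u=\bb U_{a_0}+\bb q(\tau_1)$. By \eqref{eq:bg} and uniqueness, $(\mathsf b,\mathsf a,\mathsf c)(\bb u,\bb F(\tau_1+\cdot))=(0,a_0,0)$. By \eqref{eq:deriv}, the map
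\[
\cU_{a_0}\ni\bb d\mapsto(\mathsf b,\mathsf a,\mathsf c)(\bb u+\bb d,\bb F(\tau_1+\cdot))
\]
is a local diffeomorphism at $\bb d=0$ if $\tau_1$ is large. So there are arbitrarily small $\bb d\in\cU_{a_0}$ with $\mathsf b=0$ and $|\mathsf a|<|a_0|$. By Lemma~\ref{lem:back}, they are produced by arbitrarily small $\bb f\in C_c^\infty$. Hence $m<|a_0|$.

Suppose that $m>0$. Choose $a_j\in\mathcal S$ with $a_j\to a_*$ and $|a_*|=m$. Then $\sigma_c(a_*)>\sigma$. Apply Proposition~\ref{prop:jump} with $g=\min\{1,\sigma_c(a_*)-\sigma\}$ to the data realising $a_j$. The additional perturbation can be taken so small that the total one still has norm less than $\delta$. For large $j$ we obtain $a'\in\mathcal S$ with $|a'|^2\le|a_j|^2-\epsilon<m^2$, a contradiction.

\emph{Proof of} (ii). At a regular point, $(T-t)v_t(t,x_0)\to\alpha$. Using (i) repeatedly, we construct nested closed balls $\mathcal B_j\subset\cH^\sigma(\R^n)$ and times $t_j\in(T-1/j,T)$. Let $\mathcal B_0$ be the ball with centre $\bb v_0$ and radius $\delta/2$.

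Suppose that the centre of $\mathcal B_{j-1}$ is in $C_c^\infty$ and has $x_0$ as a regular point, with blow-up time $T$ and exponent at least $\alpha(a_0)$. By (i), the interior of $\mathcal B_{j-1}$ contains data of the same kind with exponent larger than $j$. Choose $t_j$ so that the corresponding solution satisfies
\[
(T-t_j)v_t(t_j,x_0)>j .
\]
By the local theory, this inequality and existence in $\Gamma(T,x_0)\cap\{t\le t_j\}$ persist on a closed ball $\mathcal B_j\subset\mathcal B_{j-1}$ around these data, of radius less than $1/j$.

The data in $\bigcap_j\mathcal B_j$ give a solution in all of $\Gamma(T,x_0)$ with $(T-t_j)v_t(t_j,x_0)>j$ for every $j$. In particular $\psi(x_0)=T$. \qed

\subsection{Proof of Corollary~\ref{cor}}
By symmetry, the slope on the sphere is $\pm x/(r_0\sqrt{1+\alpha})$. For (i), apply Theorem~\ref{thm:stab} with $K=\{|x|=r_0\}$. On a thin closed annulus around $K$, $\psi\to\psi_0$ in $C^1$ as $\bb f\to0$, and $\partial_r\psi_0\ne0$. So $\{\psi=T_0\}$ is there a $C^1$ graph over $K$, which tends to $K$ in $C^1$. The failure for the other values of $\sigma$ is Theorem~\ref{thm:instab}(ii).

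For (ii) we use the transformation introduced in \cite{dPGM}. If $v$ is radial, then $u=v+\frac{n-1}2\log(r/r_0)$ solves
\[
u_{tt}-u_{rr}=u_r^2-\frac{(n-1)(n-3)}{4r^2}.
\]
Cut off the source and the data outside a neighbourhood of $[r_0-T_0,r_0+T_0]$ in $(0,\infty)$. This gives \eqref{eq:F} in dimension one. On compact annuli, Sobolev norms of radial functions are equivalent to those in $r$. In a cone with vertex $(T,x)$ we have $|x'|-|x|=\frac{x}{|x|}\cdot(x'-x)+O((T-t)^2)$, and correspondingly for the gradient. So $x$ is regular for $v$ exactly when $|x|$ is regular for $u$, with the same exponent. Theorems~\ref{thm:stab} and~\ref{thm:instab} for \eqref{eq:F} with $n=1$ now give the claim. \qed

\end{document}
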